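\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bc}{\mathbf{c}}

\begin{document}
\title{A Short Proof of the Degrees-of-Freedom Region of the
MISO-OFDMA Broadcast Channel with Imperfect CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the two-user Multiple-Input-Single-Output (MISO) Broadcast
Channel (BC) with $L$ subbands, where the quality of the Channel State
Information at the Transmitter (CSIT) depends on the user and the subband.
Hao, Rassouli and Clerckx stated that the Degrees-of-Freedom (DoF) region is
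determined by the smaller of the two average CSIT qualities. The established
converse uses aligned image sets in a discretized channel. We give a short
proof on the Gaussian channel itself: Jensen's inequality compares the output
entropies of both users with one potential of the codebook, which then
cancels. Three superposed codewords achieve the region for every CSIT pattern.
\end{abstract}

\section{Introduction}
The DoF of the MISO BC depend on how accurately the transmitter knows the
channel. Lapidoth, Shamai and Wigger \cite{LSW} bounded the two-user sum DoF
by $4/3$ under finite precision CSIT and conjectured the value $1$. Tandon et
al.\ \cite{Tandon} conjectured the same collapse when one user's channel is
known perfectly. On the achievability side, Yang et al.\ \cite{Yang}
superposed a common message on zero-forced private messages, and Chen and
Elia \cite{Chen} treated two alternating CSIT qualities.

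Hao, Rassouli and Clerckx \cite[Theorem 1]{HRC} stated the region for $L$
subbands with arbitrary qualities, and achieved it by pairing subbands. Their
converse applies the extremal inequality incorrectly, as Davoodi and Jafar
observed in \cite{DJ}. That paper settled the two conjectures for bounded
densities by the method of aligned image sets. Joudeh and Clerckx
\cite[Theorem 1]{JC} extended the method to parallel subchannels, and so
completed the proof of the region of \cite{HRC}.

The proof in \cite{DJ,JC} is the simplest valid one that we know of. The
method puts the channel in a canonical form, replaces it by a deterministic
channel with integer inputs, and bounds the loss. It then reduces to codes in
which one output is a function of the other, and estimates the expected number
of codewords with a common image. The present proof needs none of these
reductions and no counting. Its contributions are the following.
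\begin{enumerate}
\item The converse follows from Fano's inequality and two short lemmas, both
proved in full. It has explicit constants at finite SNR, and needs only a
lower bound on the differential entropy of the CSIT errors in place of a
bounded density.
\item One scheme covers all CSIT patterns. A common codeword spanning all the
subbands replaces the pairing procedure and the case distinctions of
\cite{HRC}.
\end{enumerate}

Section \ref{sec:model} states the model and the theorem. Sections
\ref{sec:conv} and \ref{sec:ach} prove the converse and the achievability,
and Section \ref{sec:concl} concludes.

Vectors are written in bold, $(\cdot)^H$ is the conjugate transpose, and
$\mathbf{v}^\bot$ is a unit vector orthogonal to $\mathbf{v}\in\mathbb{C}^2$.
We write $h(\cdot)$ for differential entropy and take logarithms to base $2$.
The relation $f\sim P^B$ means $\log f/\log P\to B$ as $P\to\infty$.

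\section{System Model and Main Results}\label{sec:model}
\subsection{Frequency domain two-user MISO BC}
A two-antenna transmitter sends $\bx_j\in\mathbb{C}^2$ in subband
$j\in\{1,\dots,L\}$, with average power at most $P$. Users 1 and 2 receive
\begin{equation}
y_j=\bh_j^H\bx_j+\epsilon_{j1},\qquad z_j=\bg_j^H\bx_j+\epsilon_{j2},
\end{equation}
where the noises are independent $\CN(0,1)$ variables. We normalize the
channels in mean square: $\E\|\bh_j\|^2\le1$ and $\E\|\bg_j\|^2\le1$.
Remark \ref{rmk:unit} treats channels of exactly unit norm.

\subsection{CSI Feedback Model}
Each channel is an estimate plus a zero-mean error,
\begin{equation}
\bh_j=\hat\bh_j+\tilde\bh_j,\qquad \bg_j=\hat\bg_j+\tilde\bg_j .
\end{equation}
Estimates, errors and noises are mutually independent, also across subbands,
and are drawn afresh in every time slot. The errors have covariance matrices
$\sigma_{j1}^2\mathbf{I}_2$ and $\sigma_{j2}^2\mathbf{I}_2$, where
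\begin{equation}
\sigma_{j1}^2\sim P^{-a_j},\qquad \sigma_{j2}^2\sim P^{-b_j},\qquad
a_j,b_j\in[0,1].
\end{equation}
The normalization gives $\sigma_{jk}^2\le1$. All terminals know all the
estimates, and each user also knows its own errors.

Two non-degeneracy conditions are left implicit in \cite{HRC}: the errors are
spread out, and zero-forcing does not cancel the desired signal. We state them
as follows, for every $j$:
\begin{align}
h(\tilde\bh_j/\sigma_{j1}),\quad h(\tilde\bg_j/\sigma_{j2})
&\ \ge\ -o(\log P),\tag{A1}\label{A1}\\
\E\log|\bh_j^H\hat\bg_j^\bot|^2,\quad \E\log|\bg_j^H\hat\bh_j^\bot|^2
&\ \ge\ -o(\log P).\tag{A2}\label{A2}
\end{align}
Both hold for i.i.d.\ Rayleigh fading with Gaussian errors. Condition
\eqref{A1} also holds whenever the normalized errors have uniformly bounded
densities, as assumed in \cite{JC}.

\begin{remark}\textbf{[Non-degeneracy cannot be omitted]}
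Let the estimates be Gaussian, and let each error be zero with probability
$3/4$ and Gaussian with fixed variance otherwise. Then $a_j=b_j=0$, yet
zero-forcing at full power gives each user $3/4$ DoF. So the theorem below
fails if \eqref{A1} is dropped. Next, let all estimates equal one fixed
vector, with $a_j=b_j=1$. Then $y_j-z_j$ has power $P^{o(1)}$, and even
cooperating users have at most one DoF in total. So it also fails if
\eqref{A2} is dropped.
\end{remark}

\subsection{DoF Definition}
A code spans $n$ slots, that is, $N=nL$ symbols. The messages $M_1,M_2$ are
independent and uniform, with $NR_1$ and $NR_2$ bits. The input is any
function, possibly randomized, of the messages and all the estimates in the
block. The capacity region $\mathcal{C}(P)$ is the closure of the set of rate
pairs attainable with vanishing error probability as $n\to\infty$. The DoF
region $\mathcal{D}$ is the closure of the set of limits of
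$(R_1,R_2)/\log P$ as $P\to\infty$, with $(R_1,R_2)\in\mathcal{C}(P)$.

\subsection{Main Results}
Put $a_e=\frac1L\sum_ja_j$, $b_e=\frac1L\sum_jb_j$ and $m=\min(a_e,b_e)$.

\begin{theorem}[\cite{HRC,JC}]\label{thm}
For every $L$ and all qualities $a_j,b_j\in[0,1]$, the region $\mathcal{D}$
consists of the nonnegative pairs $(d_1,d_2)$ with
\begin{equation}
d_1\le1,\qquad d_2\le1,\qquad d_1+d_2\le1+m .
\end{equation}
\end{theorem}

\section{Converse of Theorem \ref{thm}}\label{sec:conv}
As in \cite{LSW,HRC,DJ}, we reveal $M_1$ to user 2 and compare the two output
entropies given $M_1$. The comparison combines three ideas known in other
settings.
\begin{itemize}
\item A potential controls the random projections of a measure. This is
Kaufman's approach to Marstrand's theorem \cite{Kaufman}, developed in
\cite{HK,FH}.
\item Jensen's inequality bounds the entropy of a Gaussian mixture from below
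by pairwise overlaps; see, e.g., \cite{Huber}. Our overlap estimate
\eqref{eq:overlap} is the counterpart of the alignment probability in
\cite{DJ}.
\item An auxiliary output density bounds an entropy from above, as in the
duality bounds of \cite{LM}.
\end{itemize}

Fix a code and index its symbols by $t=1,\dots,N$. Let $X,Y,Z$ be the input
and output blocks. Let $\hat\cS$ collect all the estimates, and let $\cS$
collect all the estimates and errors. Let $\mu$ be the conditional law of $X$
given $W=(M_1,\hat\cS)$. The pair $(W,X)$ is independent of the errors and
noises, so $\mu$ is also the conditional law of $X$ given $(M_1,\cS)$. Define
the potential of $\mu$ at the transmitted codeword, and its logarithmic
average, by
\begin{equation}
\phi=\int\prod_{t=1}^N\frac{1}{1+\|\bx_t-\bx_t'\|^2}\,\mu(dX'),
\qquad \Phi=-\E\log\phi .
\end{equation}
Note that $\phi$ is a function of $(W,X)$. Jensen's inequality and the power
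constraint give $0\le\Phi<\infty$.

Let $D_j$ be the relative entropy of the law of $\tilde\bh_j$ with respect to
$\CN(0,\sigma_{j1}^2\mathbf{I}_2)$. It vanishes for Gaussian errors, and in
general \eqref{A1} gives
\begin{equation}\label{eq:D}
0\le D_j=2\log(\pi e)-h(\tilde\bh_j/\sigma_{j1})=o(\log P).
\end{equation}
If symbol $t$ lies in subband $j$, we write $\sigma_t=\sigma_{j1}$ and
$D_t=D_j$.

\begin{lemma}\label{lem:lower}
$h(Y|M_1,\cS)\ge\Phi+\sum_t\bigl(\log(\pi\sigma_t^2)-D_t\bigr)$.
\end{lemma}
\begin{proof}
Given $(M_1,\cS)$, the block $Y$ is a Gaussian mixture. Thus
$h(Y|M_1,\cS)=-\E\log p$, where $p$ is the mixture density at the received
block:
\[
p=\int\prod_t\frac{e^{-|\xi_t|^2}}{\pi}\,\mu(dX'),\qquad
\xi_t=y_t-\bh_t^H\bx_t'=\bh_t^H(\bx_t-\bx_t')+\epsilon_{t1}.
\]
Suppose first that $\tilde\bh_t$ has law $\CN(0,\sigma_t^2\mathbf{I}_2)$. For
fixed $(W,X,X')$, the $\xi_t$ are independent complex Gaussians with variances
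$s_t=1+\sigma_t^2\|\bx_t-\bx_t'\|^2$. The density of $\xi_t$ is at most
$1/(\pi s_t)$, and $e^{-|\xi|^2}/\pi$ has integral one. Since $\sigma_t\le1$,
\begin{equation}\label{eq:overlap}
\E\Bigl[\frac{e^{-|\xi_t|^2}}{\pi}\Bigm|W,X,X'\Bigr]\le\frac1{\pi s_t}
\le\frac{1}{\pi\sigma_t^2}\cdot\frac1{1+\|\bx_t-\bx_t'\|^2}.
\end{equation}
Multiplying over $t$ and integrating over $X'$ gives
\begin{equation}\label{eq:mean}
\E[p\,|\,W,X]\le\phi\prod_t(\pi\sigma_t^2)^{-1}.
\end{equation}
By Jensen's inequality, $\E\log p\le-\Phi-\sum_t\log(\pi\sigma_t^2)$, as
required.

In general, let $f_t$ be the density of $\tilde\bh_t$, let $\gamma_t$ be that
of $\CN(0,\sigma_t^2\mathbf{I}_2)$, and put
$\Lambda=\prod_t\gamma_t(\tilde\bh_t)/f_t(\tilde\bh_t)$. Then
$\E[\Lambda p\,|\,W,X]$ is the Gaussian integral just estimated, restricted to
the set where $\prod_tf_t>0$. So \eqref{eq:mean} holds with $\Lambda p$ in
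place of $p$. Apply Jensen's inequality as before, and use
$\E\log\Lambda=-\sum_tD_t$.
\end{proof}

\begin{lemma}\label{lem:upper}
For $0<\delta\le1$, we have
$h(Z|M_1,\cS)\le(1+\delta)\bigl(\Phi+N\log(3\pi/\delta)\bigr)$.
\end{lemma}
\begin{proof}
The function $k(w)=\frac\delta\pi(1+|w|^2)^{-1-\delta}$ is a probability
density on $\mathbb{C}$. Hence
\[
q(Z)=\int\prod_tk(z_t-\bg_t^H\bx_t')\,\mu(dX')
\]
defines a density on $\mathbb{C}^N$ that is determined by $(M_1,\cS)$.
Relative entropy is nonnegative, so $h(Z|M_1,\cS)\le-\E\log q(Z)$.

Put $B_t=1+\|\bg_t\|^2+|\epsilon_{t2}|^2$. Since
$z_t-\bg_t^H\bx_t'=\bg_t^H(\bx_t-\bx_t')+\epsilon_{t2}$, the Cauchy--Schwarz
inequality gives
\[
1+|z_t-\bg_t^H\bx_t'|^2\le B_t\bigl(1+\|\bx_t-\bx_t'\|^2\bigr).
\]
Substituting this and using the convexity of $r\mapsto r^{1+\delta}$, we get
\[
q(Z)\ge\Bigl(\frac\delta\pi\Bigr)^N
\Bigl(\frac{\phi}{\prod_tB_t}\Bigr)^{1+\delta}.
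\]
Take $-\E\log$ of both sides, and use $\E\log B_t\le\log\E B_t\le\log3$ and
$\log(\pi/\delta)>0$.
\end{proof}

We now complete the converse. The Gaussian maximum entropy bound, the
inequality $1+rs\le(1+r)(1+s)$ for $r,s\ge0$, and Jensen's inequality give
\begin{equation}\label{eq:max}
h(Y|\cS)\le\sum_t\E\log\Bigl(\pi e\bigl(1+\|\bh_t\|^2\,
\E[\|\bx_t\|^2|\cS]\bigr)\Bigr)\le N\log\bigl(2\pi e(1+P)\bigr).
\end{equation}
Because of the noise, each output block has entropy at least $N\log(\pi e)>0$
given $\cS$ and any of the messages. For a reliable sequence of codes at fixed
$P$, Fano's inequality therefore yields
\begin{align}
NR_1-o(N)&\le I(M_1;Y|\cS)=h(Y|\cS)-h(Y|M_1,\cS),\label{eq:f1}\\
NR_2-o(N)&\le I(M_2;Z|M_1,\cS)\le h(Z|M_1,\cS).\label{eq:f2}
\end{align}
By \eqref{eq:max} and \eqref{eq:f1}, $R_1\le\log(2+2P)$, and by symmetry
$R_2\le\log(2+2P)$. Thus $d_1\le1$ and $d_2\le1$.

Divide \eqref{eq:f2} by $1+\delta$, add \eqref{eq:f1}, and apply
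\eqref{eq:max} and the two lemmas. The term $\Phi$ cancels, and as
$n\to\infty$ we obtain
\[
R_1+\frac{R_2}{1+\delta}\le\log(1+P)
+\frac1L\sum_{j=1}^L\Bigl(\log\frac1{\sigma_{j1}^2}+D_j\Bigr)
+\log\frac{6\pi e}{\delta}.
\]
Choose $\delta=1/\log(2+2P)$, so that $R_2-R_2/(1+\delta)\le\delta R_2\le1$.
As $\log(12\pi e)<7$, this gives
\begin{equation}\label{eq:sum}
R_1+R_2\le\log(1+P)
+\frac1L\sum_{j=1}^L\Bigl(\log\frac1{\sigma_{j1}^2}+D_j\Bigr)
+\log\log(2+2P)+7 .
\end{equation}
By \eqref{eq:D}, the right side is $(1+a_e)\log P+o(\log P)$. Hence
$d_1+d_2\le1+a_e$. Exchanging the users gives $d_1+d_2\le1+b_e$.
\hfill$\Box$

\begin{remark}\textbf{[Fading with memory]}
The same proof allows the errors to depend on each other and on the estimates,
with the second moment bounds unchanged. Since $(M_1,X)$ is independent of the
errors given $\hat\cS$, it suffices to replace $\prod_tf_t$ by the joint
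density of $\tilde\bh_1,\dots,\tilde\bh_N$ given $\hat\cS$. Then $\sum_tD_t$
becomes
$\sum_t2\log(\pi e\sigma_t^2)-h(\tilde\bh_1,\dots,\tilde\bh_N|\hat\cS)$. In
particular, the sum DoF is at most $1$ if
$\frac1Nh(\tilde\bh_1,\dots,\tilde\bh_N|\hat\cS)$ is bounded below uniformly
in $N$ and $P$. This is the entropy hypothesis under which the conjecture was
posed, for real channels, in \cite{LSW}.
\end{remark}

\section{Achievability of $\mathcal{P}_L$ and $\mathcal{Q}_L$ Problems}
\label{sec:ach}
In \cite{HRC}, the cases $a_e=b_e$ and $a_e\ne b_e$ are called the
$\mathcal{P}_L$ and $\mathcal{Q}_L$ problems. We treat them together. The
superposition comes from \cite{Yang}, and the lowering of the better user's
qualities from \cite{HRC}. Coding a common message jointly over unmatched
parallel channels is classical \cite{EG}.

Let $\alpha_j=ma_j/a_e$ and $\beta_j=mb_j/b_e$, with $\alpha_j=\beta_j=0$ if
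$m=0$. Then $\alpha_j\le a_j$ and $\beta_j\le b_j$, and both sequences have
mean $m$. For $P\ge1$, send
\begin{equation}
\bx_j=\bc_j+\hat\bg_j^\bot u_j+\hat\bh_j^\bot v_j,
\end{equation}
where all the $\bc_j,u_j,v_j$ are independent, with respective laws
$\CN(0,\frac P5\mathbf{I}_2)$, $\CN(0,\frac15P^{\beta_j})$ and
$\CN(0,\frac15P^{\alpha_j})$. The power in each subband is at most $4P/5$.

Draw three independent random codebooks, for $\bc$, $u$ and $v$, each spanning
all $L$ subbands and all $n$ slots. Both users decode $\bc$, treating the rest
as noise, and subtract it. User 1 then decodes $u$, and user 2 decodes $v$.
With the precoders regarded as part of the channel, the slots form a
memoryless channel in which each user knows its own gains. By the standard
coding theorem for successive decoding \cite{EGK}, the three messages can be
sent at any rates below
\begin{equation}\label{eq:rates}
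\begin{gathered}
R_c=\frac1L\min\Bigl\{\sum_jI(\bc_j;y_j|\cS),\ \sum_jI(\bc_j;z_j|\cS)\Bigr\},\\
R_u=\frac1L\sum_jI(u_j;y_j|\bc_j,\cS),\qquad
R_v=\frac1L\sum_jI(v_j;z_j|\bc_j,\cS).
\end{gathered}
\end{equation}

For user 1, put $A_j=|\bh_j^H\hat\bg_j^\bot|^2\le\|\bh_j\|^2$ and
$J_j=5+P^{\alpha_j}|\bh_j^H\hat\bh_j^\bot|^2$. Then $\E A_j\le1$ and
$\E J_j=5+P^{\alpha_j}\sigma_{j1}^2=P^{o(1)}$. Using \eqref{A2} and the
inequality $\E\log(1+F/G)\ge\E\log F-\log\E G$ for positive $F,G$, we find
\begin{align*}
I(\bc_j;y_j|\cS)&=\E\log\Bigl(1+\frac{P\|\bh_j\|^2}{J_j+P^{\beta_j}A_j}\Bigr)
\ge(1-\beta_j)\log P-o(\log P),\\
I(u_j;y_j|\bc_j,\cS)&=\E\log\Bigl(1+\frac{P^{\beta_j}A_j}{J_j}\Bigr)
\ge\beta_j\log P-o(\log P).
\end{align*}
The same bounds hold for user 2 with $\alpha_j$ in place of $\beta_j$. By
\eqref{eq:rates}, the common message carries $1-m$ DoF and each private
message carries $m$ DoF. Assigning the common message to user 1 achieves
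$(1,m)$, and assigning it to user 2 achieves $(m,1)$. Time sharing and
lowering rates give the rest of the region. This proves Theorem \ref{thm}.
\hfill$\Box$

\begin{remark}\label{rmk:unit}\textbf{[Channels of exactly unit norm]}
An independent additive error with a density is incompatible with
$\|\bh_t\|=1$, which is why we normalize in mean square. The proof also covers
the following unit-norm model. Given the estimates, let the channels be
independent, with $\bh_t$ uniform on the part of the unit sphere where
$|\bh_t^H\hat\bh_t^\bot|^2\le\sigma_t^2$, and likewise for $\bg_t$.

For $\bh$ uniform on the whole sphere and any unit vector $\mathbf{v}$, the
scalar $\bh^H\mathbf{v}$ is uniform on the unit disc. So the stated part has
probability $\sigma_t^2$, and $\bh_t^H\mathbf{v}$ has conditional density at
most $1/(\pi\sigma_t^2)$. The density of $\xi_t$ is then at most
$1/(\pi\max\{1,\sigma_t^2\|\bx_t-\bx_t'\|^2\})\le2/(\pi s_t)$, and Lemma
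\ref{lem:lower} holds with $1$ in place of $D_t$. Lemma \ref{lem:upper} is
unchanged. The achievability uses only \eqref{A2} and the leakage bound
$\E|\bh_t^H\hat\bh_t^\bot|^2\le\sigma_t^2$, with its analogue for user 2.
\end{remark}

\section{Conclusion}\label{sec:concl}
The converse for the $L$-subband MISO BC rests on one quantity, $\Phi$. Given
the message of user 1, and up to terms that do not affect the DoF, the output
entropy is at most $\Phi$ at user 2 and at least $\Phi-Na_e\log P$ at user 1.
This gives the sum DoF bound and its finite-SNR form \eqref{eq:sum} without
discretization or aligned image sets. One common codeword and two zero-forced
private codewords attain the bound for every CSIT pattern.

\begin{thebibliography}{99}
\bibitem{LSW} A. Lapidoth, S. Shamai and M. Wigger, ``On the capacity of
fading MIMO broadcast channels with imperfect transmitter side-information,''
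in \emph{Proc. Allerton Conf.}, 2005. arXiv:cs/0605079.
\bibitem{Tandon} R. Tandon, S. A. Jafar, S. Shamai and H. V. Poor, ``On the
synergistic benefits of alternating CSIT for the MISO broadcast channel,''
\emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{Yang} S. Yang, M. Kobayashi, D. Gesbert and X. Yi, ``Degrees of
freedom of time correlated MISO broadcast channel with delayed CSIT,''
\emph{IEEE Trans. Inf. Theory}, vol.~59, 2013. arXiv:1203.2550.
\bibitem{Chen} J. Chen and P. Elia, ``Optimal DoF region of the two-user
MISO-BC with general alternating CSIT,'' arXiv:1303.4352, 2013.
\bibitem{HRC} C. Hao, B. Rassouli and B. Clerckx, ``Degrees-of-freedom region
of MISO-OFDMA broadcast channel with imperfect CSIT,'' arXiv:1310.6669, 2013.
\bibitem{DJ} A. Gholami Davoodi and S. A. Jafar, ``Aligned image sets under
channel uncertainty: Settling conjectures on the collapse of degrees of
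freedom under finite precision CSIT,'' \emph{IEEE Trans. Inf. Theory},
vol.~62, 2016. arXiv:1403.1541.
\bibitem{JC} H. Joudeh and B. Clerckx, ``On the separability of parallel MISO
broadcast channels under partial CSIT: A degrees of freedom region
perspective,'' arXiv:1905.01283, 2019.
\bibitem{Kaufman} R. Kaufman, ``On Hausdorff dimension of projections,''
\emph{Mathematika}, vol.~15, 1968.
\bibitem{HK} B. R. Hunt and V. Kaloshin, ``How projections affect the
dimension spectrum of fractal measures,'' \emph{Nonlinearity}, vol.~10,
pp.~1031--1046, 1997.
\bibitem{FH} K. J. Falconer and J. D. Howroyd, ``Packing dimensions of
projections and dimension profiles,'' \emph{Math. Proc. Cambridge Philos.
Soc.}, vol.~121, 1997.
\bibitem{Huber} M. F. Huber, T. Bailey, H. Durrant-Whyte and U. D. Hanebeck,
``On entropy approximation for Gaussian mixture random vectors,'' in
\emph{Proc. IEEE MFI}, 2008.
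\bibitem{LM} A. Lapidoth and S. M. Moser, ``Capacity bounds via duality with
applications to multiple-antenna systems on flat-fading channels,''
\emph{IEEE Trans. Inf. Theory}, vol.~49, 2003.
\bibitem{EG} A. El Gamal, ``Capacity of the product and sum of two unmatched
broadcast channels,'' \emph{Probl. Inf. Transm.}, vol.~16, 1980.
\bibitem{EGK} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}.
Cambridge University Press, 2011.
\end{thebibliography}
\end{document}
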